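# An elementary proof that linear groups with trivial amenable radical are C\*-simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Poznansky's theorem: for a countable linear group, C\*-simplicity, uniqueness of the trace and triviality of the amenable radical are equivalent. The proof applies Powers' averaging to one conjugacy class at a time, so that a single matrix with a dominant eigenvalue suffices at each step. It works in every characteristic. It does not use the Furstenberg boundary, the Tits alternative or the structure theory of semisimple groups.

## 1. Introduction

Let $\lambda$ be the left regular representation of a discrete group $\Gamma$, and let $C_r^*(\Gamma)$ be the C\*-algebra it generates. This algebra has the faithful tracial state $\tau(x)=\langle x\delta_e,\delta_e\rangle$. A group is *linear* if it embeds in $\mathrm{GL}_d(k)$ for some $d$ and some field $k$.

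**Theorem A** (Poznansky [10]). *For a countable linear group $\Gamma$, the following are equivalent.*

1. *$C_r^*(\Gamma)$ is simple.*
2. *$\tau$ is the only tracial state on $C_r^*(\Gamma)$.*
3. *$\Gamma$ has no nontrivial amenable normal subgroup.*

### Previous proofs

Powers [9] proved (1) and (2) for nonabelian free groups. Bekka, Cowling and de la Harpe [2] proved them for centre-free Zariski-dense subgroups of connected real semisimple groups without compact factors. The necessity of (3) is due to Paschke and Salinas [8]. I know of three proofs of the full theorem.

- Poznansky [10] constructs elements that are proximal in several representations over several local fields at once. He combines this with ping-pong and a detailed study of root systems.
- Breuillard, Kalantar, Kennedy and Ozawa [5] gave a much shorter proof. It uses the Kalantar–Kennedy characterization [6] of C\*-simplicity by freeness of the action on the Furstenberg boundary. This rests on injectivity and rigidity properties of the boundary and on completely positive maps on a crossed product. They deduce a criterion in terms of amenable "normalish" subgroups, and verify it using the structure theory of linear groups.
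- Vigdorovich [12] proves the stronger property of selflessness. He verifies a criterion of Ozawa [7] on products of flag varieties of semisimple groups over local fields, again using simultaneously proximal elements.

### What is new

The contribution of this note is the proof. It needs no boundary theory, simultaneous proximality, free subgroups or semisimple groups. Beyond linear algebra and elementary field and operator theory, it uses only the four textbook facts listed below.

The direct proofs [10, 12] treat an arbitrary finite subset of $\Gamma\setminus\{e\}$ all at once, which in general requires several representations and absolute values. But averaging operators can be composed, so it suffices to treat finite subsets of *one conjugacy class*. One representation then suffices, because if $g$ acts as a non-scalar matrix, so do all its conjugates.

The argument also gives Theorem A for groups of any cardinality whose finitely generated subgroups are linear (Corollary 8).

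The individual ingredients have precedents. The reduction to one conjugacy class is the idea behind the weak Powers groups of Boca and Niţică [4]; a similar reduction is used for groups with rapid decay in [1]. Section 3 follows the elementary opening steps of Tits [11]. General position is used to bound overlaps in a Powers-type condition in [7, 12]. Passage from a finite-index subgroup to the whole group was treated in [3]. Everything we need from these sources is proved here.

### Standard facts

**(F1) Amenability.** Finite and solvable groups are amenable, and amenable groups have Følner sets. Amenability passes to subgroups, quotients, extensions and directed unions. Hence every group $\Gamma$ has a largest amenable normal subgroup $\operatorname{Rad}(\Gamma)$. It is characteristic, and $\Gamma/\operatorname{Rad}(\Gamma)$ has no nontrivial amenable normal subgroup.

**(F2) The identity component.** Every $\Gamma\le \mathrm{GL}_d(k)$ has a normal subgroup $\Lambda$ of finite index with the following property. Given finitely many polynomials in the matrix entries, none identically zero on $\Lambda$, there is an element of $\Lambda$ at which none vanishes. (Intersect $\Gamma$ with the identity component of its Zariski closure.)

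**(F3) Burnside's theorem.** An irreducible group of matrices over an algebraically closed field spans the full matrix algebra.

**(F4) Kronecker's theorem.** A nonzero algebraic number that is not a root of unity has a conjugate of absolute value greater than $1$, either in $\mathbb C$ or in some $\overline{\mathbb Q}_p$.

**Setting.** Until Corollary 8, $\Gamma\le\mathrm{GL}_d(k)$ is countable. Replacing $k$ by the algebraic closure of the field generated by the matrix entries, we assume that $k$ is countable and algebraically closed. We fix $\Lambda$ as in (F2).

## 2. Averaging

An *average* is a map on $C_r^*(\Gamma)$ of the form
$$A(x)=\frac1n\sum_{i=1}^n\lambda(s_i)^*\,x\,\lambda(s_i),\qquad s_1,\dots,s_n\in\Lambda,$$
with repetitions allowed. Averages are unital linear contractions, and a composition of averages is an average.

Call $x\in C_r^*(\Gamma)$ *null* if for every average $B$ and every $\varepsilon>0$ there is an average $A$ with $\|AB(x)\|<\varepsilon$.

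**Lemma 1.** *The null elements form a closed linear subspace.*

*Proof.* Let $x,y$ be null, and let $B$ and $\varepsilon$ be given. Choose $A_1$ with $\|A_1B(x)\|<\varepsilon$, and then $A_2$ with $\|A_2A_1B(y)\|<\varepsilon$. Then $\|A_2A_1B(x+y)\|<2\varepsilon$. Scalar multiples of null elements are clearly null. So are limits, because averages are contractions. ∎

The next lemma is Powers' estimate, with bounded overlap in place of disjointness.

**Lemma 2.** *Let $f\in\Lambda$ and $D\subset\Lambda$ satisfy $fD\cap D=\varnothing$. Let $s_1,\dots,s_n\in\Lambda$ be such that, for each $h\in\Lambda$, we have $s_ih\in D$ for all but at most $m$ indices $i$. Then*
$$\Big\|\frac1n\sum_{i=1}^n\lambda(s_i^{-1}fs_i)\Big\|\le 2\sqrt{m/n}.$$

*Proof.* As a representation of $\Lambda$, the space $\ell^2(\Gamma)$ is a direct sum of copies of $\ell^2(\Lambda)$. So we may work in $\ell^2(\Lambda)$. Put $a_i=\lambda(s_i^{-1}fs_i)$, and let $P_i$ be the projection onto $\ell^2(\Lambda\setminus s_i^{-1}D)$. The hypotheses say that
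$$(1-P_i)a_i(1-P_i)=0,\qquad \sum_iP_i\le m.$$
Thus $a_i=P_ia_i+(1-P_i)a_iP_i$. For unit vectors $\xi,\eta$, the Cauchy–Schwarz inequality gives
$$\sum_i|\langle a_i\xi,\eta\rangle|\le\sum_i\big(\|P_i\eta\|+\|P_i\xi\|\big)\le2\sqrt{nm}.\qquad∎$$

## 3. A dominant eigenvalue

The first lemma is a classical argument of Burnside and Schur.

**Lemma 3.** *If every eigenvalue of every element of $H\le\mathrm{GL}_d(k)$ is a root of unity, then $H$ is amenable.*

*Proof.* By (F1) we may assume that $H$ is finitely generated. Its matrix entries then lie in a field of finite degree $b$ over a purely transcendental extension $K$ of the prime field $k_0$. Each eigenvalue has degree at most $bd$ over $K$. The same bound holds over $k_0$, since irreducible polynomials over $k_0$ remain irreducible over $K$. Only finitely many roots of unity have degree at most $bd$ over $k_0$.

Let $W$ be a composition factor of the $H$-module $k^d$, and let $H_W$ be the image of $H$ in $\mathrm{GL}(W)$. By the previous paragraph, the trace takes finitely many values on $H_W$. By (F3), $H_W$ contains a basis $(h_j)$ of $\operatorname{End}(W)$. An element $h\in H_W$ is determined by the numbers $\operatorname{tr}(hh_j)$, so $H_W$ is finite.

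A finite-index subgroup of $H$ therefore acts trivially on every composition factor. It is upper triangular in a suitable basis, hence solvable. ∎

**Lemma 4.** *If $\beta\in k^\times$ is not a root of unity, then $|\beta|>1$ for some absolute value on $k$.*

*Proof.* Let $k_0$ be the prime field. We first embed $k_0(\beta)$ in one of the valued fields $\Omega=\mathbb C$, $\overline{\mathbb Q}_p$ or $\overline{\mathbb F_p((X))}$ so that $|\beta|>1$. If $\beta$ is transcendental, send it to a transcendental complex number of modulus greater than $1$, or to $X^{-1}$, according to the characteristic. If $\beta$ is algebraic, then the characteristic is zero and (F4) applies.

Since $k$ is countable, while $\Omega$ is uncountable and algebraically closed, the embedding extends to $k$ one element at a time. Pull back the absolute value of $\Omega$. ∎

Given an absolute value on $k$, limits of matrices are taken entrywise. We will not need $k$ to be complete or locally compact.

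**Lemma 5.** *Let $N\le\Lambda$ be nonamenable. There are an absolute value on $k$ and a finite-dimensional irreducible representation $\rho:\Lambda\to\mathrm{GL}(W)$ over $k$, given by polynomials in the matrix entries, such that:*

- **(a)** *for some $\gamma\in\Lambda$ and $\alpha\in k^\times$, the operators $\alpha^{-q}\rho(\gamma)^q$ converge to an operator of rank one as $q\to\infty$;*
- **(b)** *$\rho(N)$ is not abelian.*

*Proof.* The commutator subgroup $[N,N]$ is nonamenable. By Lemmas 3 and 4, we can choose $\gamma\in[N,N]$ and an absolute value on $k$ such that some eigenvalue of $\gamma$ has absolute value greater than $1$. Let $\beta_1,\dots,\beta_r$ be all such eigenvalues, listed with multiplicity, and put $\alpha=\beta_1\cdots\beta_r$.

The eigenvalues of $\gamma$ on $\bigwedge^r k^d$ are the products of $r$ of its $d$ eigenvalues on $k^d$. Among them, $\alpha$ occurs once and all the others have strictly smaller absolute value. Let $(\rho,W)$ be the composition factor of the $\Lambda$-module $\bigwedge^r k^d$ in which $\alpha$ occurs. It is irreducible and given by polynomials.

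The Jordan form of $\alpha^{-1}\rho(\gamma)$ consists of one block $(1)$ and blocks with eigenvalues $\theta$ satisfying $|\theta|<1$. The nonzero entries of the $q$-th power of such a block have the form $\binom qj\theta^{q-j}$ with $j<\dim W$. These tend to zero, since $|\binom qj|\le q^j$. This proves (a).

Since $|\alpha|>1$, we have $\rho(\gamma)\ne1$. As $\gamma\in[N,N]$, this proves (b). ∎

## 4. Averaging one conjugacy class

**Proposition 6.** *If $g\in\Lambda\setminus\operatorname{Rad}(\Gamma)$, then $\lambda(g)$ is null.*

*Proof.* The group $\operatorname{Rad}(\Lambda)$ is characteristic in $\Lambda$, so it is normal in $\Gamma$ and lies in $\operatorname{Rad}(\Gamma)$. Hence the normal closure $N$ of $g$ in $\Lambda$ is nonamenable. Apply Lemma 5 to $N$. Identify $W$ with $k^m$, with norm $\|w\|=\max_j|w_j|$. Write the limit in (a) as
$$w\mapsto\varphi(w)v,\qquad 0\ne v\in W,\quad 0\ne\varphi\in W^*.$$

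We will use the following observation twice.

> $(*)$ The $\Lambda$-orbit of a nonzero vector in $W$, or in $W^*$, is not contained in a finite union of proper subspaces.

To see this, take finitely many pairs of nonzero vectors $w_j\in W$ and $\psi_j\in W^*$. By irreducibility, none of the polynomials $t\mapsto\psi_j(\rho(t)w_j)$ vanishes identically on $\Lambda$. By (F2), they are all nonzero at some $t\in\Lambda$. Taking all $w_j$ equal gives $(*)$ for $W$, and taking all $\psi_j$ equal gives it for $W^*$.

Let $B$ be an average. Then $B(\lambda(g))$ is a convex combination of elements $\lambda(f)$, with $f$ in a finite set $F$ of $\Lambda$-conjugates of $g$. Fix $n\ge m$. We construct $D$ and $s_1,\dots,s_n$ satisfying the hypotheses of Lemma 2 for every $f\in F$.

*Step 1: a cone that $F$ moves off itself.* No $\rho(f)$ with $f\in F$ is scalar. Otherwise all conjugates of $g$ would act as scalars, contradicting (b). So the eigenspaces of these operators form a finite family of proper subspaces. By $(*)$, there is $u\in\Lambda$ such that $v'=\rho(u)v$ lies in none of them.

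Thus $\rho(f)v'$ and $v'$ are linearly independent for each $f\in F$. Linear independence is an open condition, since it says that some $2\times2$ minor is nonzero. So there is $\delta>0$ such that $\rho(f)w$ and $w'$ are independent whenever $f\in F$ and $w,w'$ lie in the open ball of radius $\delta$ about $v'$. Let $U$ be the set of nonzero scalar multiples of vectors in this ball, and put
$$D=\{h\in\Lambda:\rho(h)v\in U\}.$$
For every $f\in F$ we have $\rho(f)U\cap U=\varnothing$, and hence $fD\cap D=\varnothing$.

*Step 2: functionals in general position.* Using $(*)$, choose $t_1,\dots,t_n\in\Lambda$ successively so that $\varphi_i=\varphi\circ\rho(t_i)$ lies outside the span of any $m-1$ or fewer of its predecessors. Then any $m$ of the $\varphi_i$ form a basis of $W^*$.

Expressing the coordinate functionals in each of these finitely many bases, we find $c>0$ such that $\max_{i\in I}|\varphi_i(w)|\ge c\|w\|$ for every $w\in W$ and every set $I$ of $m$ indices. In other words, each $w\in W$ satisfies
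$$|\varphi_i(w)|\ge c\|w\|\quad\text{for all but at most $m-1$ indices } i.\tag{4.1}$$

*Step 3: contraction into the cone.* As $q\to\infty$, the operator $\alpha^{-q}\rho(u\gamma^qt_i)$ converges to $w\mapsto\varphi_i(w)v'$. Fix $q$ so large that the elements $s_i=u\gamma^qt_i$ satisfy
$$\|\alpha^{-q}\rho(s_i)w-\varphi_i(w)v'\|<c\delta\|w\|\qquad(w\neq0,\ 1\le i\le n).$$
If $w\ne0$ and $|\varphi_i(w)|\ge c\|w\|$, then dividing by $\varphi_i(w)$ shows that $\rho(s_i)w\in U$. Given $h\in\Lambda$, apply this and (4.1) to $w=\rho(h)v$. We get $s_ih\in D$ for all but at most $m-1$ indices $i$.

Let $A$ be the average defined by $s_1,\dots,s_n$. Lemma 2 gives $\|A(\lambda(f))\|\le2\sqrt{m/n}$ for every $f\in F$. Hence $\|AB(\lambda(g))\|\le2\sqrt{m/n}$. Since $m$ is fixed and $n$ is arbitrarily large, $\lambda(g)$ is null. ∎

It remains to remove the assumption $g\in\Lambda$.

**Proposition 7.** *If $g\in\Gamma\setminus\operatorname{Rad}(\Gamma)$, then $\lambda(g)$ is null.*

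*Proof.* Put $R=\operatorname{Rad}(\Gamma)$. In any group, a finite conjugacy class generates a normal subgroup whose centre has finite index, and which is therefore amenable. So the conjugacy class of $gR$ in $\Gamma/R$ is infinite. Since $\Lambda$ has finite index, the orbit $O$ of $gR$ under conjugation by $\Lambda$ is also infinite.

Let an average $B$ and $\varepsilon>0$ be given. For any average $A_1$ we can write
$$y=A_1B(\lambda(g))=\sum_h\mu(h)\lambda(h),$$
where $\mu$ is a finitely supported probability measure on the $\Lambda$-conjugates of $g$. Let $\bar\mu\in\ell^2(O)$ be its push-forward to $\Gamma/R$.

We can choose $A_1$ so that $\|\bar\mu\|_2<\varepsilon$. Indeed, as $A_1$ varies, the vectors $\bar\mu$ are dense in the closed convex hull of a $\Lambda$-orbit in $\ell^2(O)$. The unique vector of least norm in this hull is $\Lambda$-invariant. It is thus constant on the infinite set $O$, so it is zero.

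Now consider
$$y^*y=\sum_{h,h'}\mu(h)\mu(h')\lambda(h^{-1}h').$$
Since $\Lambda$ is normal, $\mu$ is supported in $g\Lambda$, so every $h^{-1}h'$ that occurs lies in $\Lambda$. The terms with $h^{-1}h'\in R$ have total weight $\|\bar\mu\|_2^2<\varepsilon^2$. The sum of the other terms is null, by Proposition 6 and Lemma 1. Hence $\|A_2(y^*y)\|<2\varepsilon^2$ for some average $A_2$.

For every unit vector $\xi$, convexity of the squared norm gives
$$\|A_2(y)\xi\|^2\le\langle A_2(y^*y)\xi,\xi\rangle<2\varepsilon^2.$$
Therefore $\|A_2A_1B(\lambda(g))\|\le\sqrt2\,\varepsilon$. ∎

## 5. Proof of Theorem A

**(3) implies (1) and (2).** By Proposition 7, $\lambda(g)$ is null for every $g\ne e$. By Lemma 1, $x-\tau(x)1$ is null for every $x\in C_r^*(\Gamma)$. In particular,
$$\inf_A\|A(x)-\tau(x)1\|=0,\tag{5.1}$$
where $A$ runs over all averages.

A tracial state is invariant under averages, so by (5.1) it equals $\tau$. Since $\tau$ is faithful, a nonzero two-sided ideal contains an element $x$ with $\tau(x)=1$. The ideal contains every $A(x)$. By (5.1), one of these is at distance less than $1$ from the identity, and is therefore invertible. So the ideal is all of $C_r^*(\Gamma)$.

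**Each of (1) and (2) implies (3).** Suppose that $R=\operatorname{Rad}(\Gamma)$ is nontrivial. Let $(E_j)$ be a Følner sequence in $R$, and put $\xi_j=|E_j|^{-1/2}1_{E_j}$. For every $g\in\Gamma$,
$$\langle\lambda(g)\xi_j,\xi_j\rangle=\frac{|gE_j\cap E_j|}{|E_j|}\longrightarrow1_R(g).$$
So these vector states converge to a state $\sigma$ on $C_r^*(\Gamma)$ with $\sigma(\lambda(g))=1_R(g)$. It differs from $\tau$, and it is tracial because $R$ is normal. Thus (2) fails.

Since $\sigma$ is tracial, $\{x:\sigma(x^*x)=0\}$ is a closed two-sided ideal. It does not contain $1$, and it contains the nonzero element $1-\lambda(g)$ for each $g\in R\setminus\{e\}$. Thus (1) fails. ∎

Because Proposition 7 does not assume that the radical is trivial, the theorem extends at once.

**Corollary 8.** *Conditions (1)–(3) are equivalent for every group $\Gamma$, countable or not, whose finitely generated subgroups are linear. The field and the dimension may depend on the subgroup.*

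*Proof.* The necessity of (3) is proved as above, using a Følner net. Conversely, assume (3). It suffices to prove (5.1), allowing averages over arbitrary elements of $\Gamma$. By density and subtraction of $\tau(x)1$, we may assume that $x$ is a finite sum $\sum_jc_j\lambda(g_j)$ with all $g_j\ne e$.

The normal closure of each $g_j$ is nonamenable, so finitely many conjugates of $g_j$ generate a nonamenable group. Let $\Gamma'$ be generated by the $g_j$ and the finitely many conjugating elements involved. Then $\Gamma'$ is countable and linear, and no $g_j$ lies in $\operatorname{Rad}(\Gamma')$. By Proposition 7 and Lemma 1, $x$ has averages of arbitrarily small norm in $C_r^*(\Gamma')$, which embeds isometrically in $C_r^*(\Gamma)$. ∎
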